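\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Extreme value statistics of the circular logarithmic Random Energy Model in a background potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fyodorov and Bouchaud (FB) predicted the distribution of the minimum in the circular logarithmic Random Energy Model. Their formula has since been proved as a statement about Gaussian multiplicative chaos. In the same setting we solve the model with an added deterministic potential $U$. For every continuous $U$ of finite $H^{1/2}$ norm we prove a convergent expansion of the real moments of the partition function, valid down to and including the freezing temperature. At that temperature the expansion terminates whenever $e^{-U}$ is a trigonometric polynomial. This gives the limiting law of the minimum in finite form for a dense family of potentials, the FB law being the case of degree zero. We also answer the question of FB on the right tail for a broad class of covariances on the circle. Up to a shift and a Gaussian zero mode, this tail is asymptotic to the FB tail times an explicit constant of Szeg\H{o} type.
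\end{abstract}

\section{Introduction.}

In Derrida's Random Energy Model (REM) \cite{REM} the partition function $\sum_{i=1}^Me^{-\beta V_i}$ is built from independent random energies. At low temperature the system freezes into its few lowest states, and its thermodynamics becomes a question about the minimum $V_m$ of the $V_i$. Carpentier and Le Doussal \cite{CLD} argued that freezing survives when the energies are logarithmically correlated, but that the Gumbel law of the minimum does not. Fyodorov and Bouchaud (FB) \cite{FB} found a solvable case, the Gaussian potential on a circle with covariance
\be\label{C0}
C_0(\theta,\theta')=-2\ln|e^{i\theta}-e^{i\theta'}| .
\ee
In these units the transition occurs at $\beta=1$. For the recentred minimum they predicted that $P_m(x)=\Prob(V_m>x)$ equals
\be\label{P0}
P_0(x)=2e^{x/2}K_1(2e^{x/2}),\qquad\mbox{that is,}\qquad \langle e^{sV_m}\rangle=\Gamma^2(1+s).
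\ee
They left open how much of this law is universal, and singled out its right tail.

The prediction amounts to a formula for the total mass of Gaussian multiplicative chaos on the circle. That formula was proved by Remy \cite{Remy}, and again by Chhaibi and Najnudel \cite{CN}, who found the Verblunsky coefficients of the chaos. The law (\ref{P0}) is now also established for characteristic polynomials of the circular ensembles \cite{PZ,LNPZ}. Further exact laws are known for special weights with a small number of algebraic singularities, on the circle and on an interval \cite{Remy,FLR,RZ}. Cao, Rosso and Santachiara \cite{CRS} and Cao and Le Doussal \cite{CL} treated some other observables by continuing Jack polynomial expansions in the number of replicas. That continuation is not rigorous, and it leads to infinite sums over partitions.

The two tails are understood to very different degrees. The left tail corresponds to a large chaos mass, and its universality was proved by Wong \cite{Wong}. The right tail corresponds to a small mass. Outside the solvable cases, the available bounds \cite{LRV,BOW,TW} concern the order of magnitude of the \emph{logarithm} of its probability. For a hierarchical model the leading term of the logarithm is known along subsequences, with a coefficient that is not explicit \cite{HZ}.

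In this paper we go beyond (\ref{P0}) in both directions. We first add a deterministic background $U(\theta)$ and obtain the real moments of the partition function for general $U$. At the freezing point this solution simplifies. Let
\be\label{Upoly}
e^{-U(\theta)}=\prod_{i=1}^d|1-y_ie^{i\theta}|^2,\qquad |y_i|<1 .
\ee
By the Fej\'er--Riesz theorem, every strictly positive trigonometric polynomial has this form up to a constant factor. Our central result is that for all such backgrounds
\be\label{central}
\langle e^{sV_m}\rangle=\Gamma^2(1+s)\,S(s),\qquad
S(s)=\big[D_1(s)D_1(s+1)\big]^{-1}\prod_{i,j=1}^d(1-y_i\bar y_j).
\ee
Here $D_1(s)$ is the operator (\ref{Sek}), which acts in (\ref{central}) as a finite triangular matrix. Thus $S$ is a \emph{rational} function of $s$, and $P_m$ is obtained from $P_0$ by a single quadrature, see (\ref{Pm}).

We then change the covariance as well. For a broad class of fields with no random zero mode we prove that
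\be\label{central2}
P_m(x+c)\sim\Lambda\,P_0(x)\sim\Lambda\sqrt\pi\,\exp\Big\{\frac x4-2e^{x/2}\Big\},\qquad x\to+\infty,
\ee
with explicit constants $c$ and $\Lambda$. The sign $\sim$ means that the ratio tends to one. The full statement (\ref{tail}) covers all temperatures and allows a zero mode.

As in \cite{Remy,CN}, we work in the continuum limit. For $\beta\le1$ our results are theorems about multiplicative chaos. By the law of the minimum, and of the free energy at $\beta>1$, we mean the limiting laws that the freezing relation (\ref{freeze}) attaches to the critical chaos.

Section 2 collects the definitions and the known results on which we rely. Section 3 treats in turn the moments, the transition point and the right tail. Three auxiliary facts are proved in the Appendix.

\section{Multiplicative chaos and freezing: general relations}

Angular brackets denote the average over disorder. For a real function or distribution $h$ on the circle, $h_k$ are its Fourier coefficients, and $h^{(r)}=\sum_kr^{|k|}h_ke^{ik\theta}$. We put
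\[
(h,h')=\sum_{k\neq0}|k|\,h_k\bar h'_k,\qquad \|h\|^2=(h,h),
\]
and call $\cH$ the Hilbert space of real functions with $h_0=0$ and $\|h\|<\infty$. The field $X$ with covariance (\ref{C0}) has $X_0=0$ and independent complex Gaussian modes $X_k$, $k\ge1$, with $\langle|X_k|^2\rangle=1/k$. Equivalently, $(X,h)$ is centred Gaussian with variance $\|h\|^2$.

Write $a=\beta^2$. For $0<\beta<1$ the Boltzmann weights converge in probability to the chaos measure \cite{GMC}
\be\label{chaos}
\cM_\beta(d\theta)=\Gamma(1-a)\lim_{r\to1}(1-r^2)^{a}\,e^{-\beta X^{(r)}(\theta)}\frac{d\theta}{2\pi}.
\ee
With this normalisation the critical chaos is $\cM_1=\lim_{\beta\uparrow1}\cM_\beta$, again in probability \cite{APS}. For $\beta\le1$ and continuous $U$, the partition function and free energy of the potential $V=X+U$ are
\be\label{Z}
Z_\beta=\int e^{-\beta U}d\cM_\beta,\qquad f_\beta=-\beta^{-1}\ln Z_\beta .
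\ee
A superscript $0$ marks the case $U=0$. Note that $Z_\beta$ is the total mass of (\ref{chaos}) with $X$ replaced by $X+U$. Convergence in probability survives an absolutely continuous change of measure. The same functional therefore defines $Z_\beta$ for any field whose law has a density with respect to that of $X$.

We use two exact results, both valid for $0<\beta\le1$. The first is the FB formula \cite{Remy,CN}:
\be\label{FBf}
Z^0_\beta=T^{-a},\qquad \Prob(T>t)=e^{-t}.
\ee
The second is the main theorem of \cite{CN}. Let $\zeta_1,\zeta_2,\ldots$ be the Verblunsky coefficients of the Gibbs measure $\mu=\cM_\beta/Z^0_\beta$. They are independent and rotation invariant, and $|\zeta_j|^2$ has density $(j/a)(1-x)^{j/a-1}$ on $(0,1)$. Moreover, with deterministic constants $c_n$,
\be\label{CNf}
Z^0_\beta=\lim_{n\to\infty}c_n\prod_{j=1}^n(1-|\zeta_j|^2)^{-1}.
\ee
The only general property of these coefficients that we need is that $\int e^{-ik\theta}d\mu$ is a fixed polynomial in $\zeta_1,\ldots,\zeta_k$ and their conjugates \cite[Theorem 1.5.5]{Simon}.

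The low-temperature phase is determined by $Z_1$ through the freezing relation \cite{CLD,FB}
\be\label{freeze}
\big\langle\exp\{-e^{\beta x}Z_\beta\}\big\rangle=\big\langle\exp\{-e^{x}Z_1\}\big\rangle=P_m(x),\qquad\beta>1 .
\ee
Limit laws of this form have been proved for several classes of regularised fields \cite{Mad,MRV,DRZ,PZ,LNPZ}. Here we take (\ref{freeze}) as the definition of the laws of $f_\beta=-\beta^{-1}\ln Z_\beta$ for $\beta>1$ and of $f_\infty=V_m$. Equivalently, in law,
\be\label{eta}
f_\beta=f_1+\eta_\beta,\qquad \langle e^{s\eta_\beta}\rangle=\frac{\Gamma(1+s)}{\Gamma(1+s/\beta)},\qquad 1<\beta\le\infty,
\ee
with $\eta_\beta$ independent of $f_1$. The variable $e^{-\beta\eta_\beta}$ is positive stable of index $1/\beta$, and $e^{\eta_\infty}$ is exponential. For $U=0$, (\ref{FBf}) and (\ref{eta}) give back (\ref{P0}).

\section{The circular logarithmic REM in a background potential}

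\subsection{The moments in the high-temperature phase}

Let $0<\beta\le1$, let $U\in\cH$ be continuous, and let $s$ be real with
\[
u\equiv as>-1 .
\]
By (\ref{FBf}), $\langle(Z^0_\beta)^{-s}\rangle=\Gamma(1+u)$. We define the tilted average and the ratio of moments by
\[
\langle\,\cdot\,\rangle_s=\frac{\langle\,\cdot\,(Z^0_\beta)^{-s}\rangle}{\Gamma(1+u)},\qquad
S(s;U)=\frac{\langle Z_\beta^{-s}\rangle}{\Gamma(1+u)} .
\]
We first expand $S$ in a convergent series. We then show that its terms are rational in $a$ and $u$, which allows us to determine them from the integer moments.

\medskip\noindent\emph{Convergence.} The Cameron--Martin formula gives
\be\label{CM}
S(s;U)=e^{-\|U\|^2/2}\,\big\langle e^{(X,U)}\big\rangle_s .
\ee
For $|z|<1$ put $\Phi(z)=\exp\sum_{k\ge1}k\bar U_kX_kz^k=\sum_N\Phi_Nz^N$, so that $e^{(X,U^{(r)})}=|\Phi(r)|^2$. A rotation of $X$ rotates the argument of $\Phi$ and preserves the tilted law. Parseval's identity therefore gives
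\be\label{series}
S(s;U^{(r)})=\exp\Big\{-\sum_{k\ge1}k|U_k|^2r^{2k}\Big\}\sum_{N\ge0}\langle|\Phi_N|^2\rangle_s\,r^{2N}
\equiv\sum_{N\ge0}R_N\,r^{2N}.
\ee
As $r\to1$, $e^{(X,U^{(r)})}\to e^{(X,U)}$ in $L^p$ for every finite $p$, while $(Z_\beta^0)^{-s}\in L^{p'}$ for some $p'>1$. Hence $\sum_N\langle|\Phi_N|^2\rangle_s=\langle e^{(X,U)}\rangle_s<\infty$. Both factors in (\ref{series}) are thus power series that converge absolutely at $r=1$. So does their product, and $S(s;U)=\sum_NR_N$.

Each $R_N$ is a polynomial in $b_k=-\beta U_k$ and $\bar b_k$ with $k\le N$. To compute it we may assume that $U$ is a trigonometric polynomial.

\medskip\noindent\emph{Rationality.} Let $\cR$ be the ring of fractions whose numerator is a polynomial in $a$, $1/a$ and $u$, and whose denominator is a finite product of factors $u+j+ai$ with integers $i,j\ge1$. Its elements are regular for $a>0$, $u\ge-1$.

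By (\ref{CNf}), $Z^0_\beta$ is the product of $\prod_{j\le n}(1-|\zeta_j|^2)^{-1}$ and a variable independent of $\zeta_1,\ldots,\zeta_n$. Under the tilted law the $\zeta_j$ therefore remain independent and rotation invariant, and the parameter $j/a$ becomes $(j+u)/a$. Thus
\be\label{zeta}
\langle\zeta_j^p\,\bar\zeta_j^{\,q}\rangle_s=\delta_{pq}\prod_{i=1}^p\frac{ai}{u+j+ai}\in\cR .
\ee
On the other hand, by (\ref{Z}),
\[
S(s;U^{(r)})=\Big\langle\Big(\int e^{-\beta U^{(r)}}d\mu\Big)^{-s}\Big\rangle_s .
\]
For small $r$ the quantity being averaged has a Taylor series in $r$ that converges uniformly in $\mu$. Its coefficients are polynomials in $s=u/a$, in the $b_k,\bar b_k$, and in finitely many Fourier coefficients of $\mu$. By (\ref{zeta}), \emph{the coefficients of the polynomial $R_N$ belong to $\cR$}. The same rational functions serve for all $0<a\le1$ and $u>-1$.

\medskip\noindent\emph{Identification.} We recall two facts \cite[Section VI.10]{Mac} about the Jack polynomials $J_\lambda$, whose parameter will be $\alpha=-1/a$. Let $p_k$ be the power sums and $\lambda'$ the partition conjugate to $\lambda$. The Cauchy identity is
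\be\label{Cauchy}
\exp\sum_{k\ge1}\frac{p_k(y)p_k(z)}{\alpha k}=\sum_\lambda\frac{J_\lambda(y)J_\lambda(z)}{j_\lambda},
\ee
where $j_\lambda=\prod_{(i,j)\in\lambda}[\alpha(\lambda_i-j)+\lambda'_j-i+1][\alpha(\lambda_i-j+1)+\lambda'_j-i]$. Next, let $\langle\cdot\rangle^{\rm D}_n$ be the normalised average over $n$ points $z_p$ of the unit circle with the Dyson weight $\prod_{p<q}|z_p-z_q|^{-2a}$. For $a<0$ and $|\lambda|,|\nu|\le n$,
\be\label{orth}
\big\langle J_\lambda(z)\overline{J_\nu(z)}\big\rangle^{\rm D}_n=\delta_{\lambda\nu}\,j_\lambda\,\cN_\lambda(-an),\qquad
\cN_\lambda(u)=\prod_{(i,j)\in\lambda}\frac{u+j-1+a(i-1)}{u+j+ai}.
\ee

Let $J_\lambda[U]$ be the result of writing $J_\lambda$ in power sums and substituting $p_k=\alpha kb_k=kU_k/\beta$. By (\ref{Cauchy}), the part of degree $N$ in $z$ of $\exp\sum_kb_kp_k(z)$ is
\[
H_N(z)=\sum_{|\lambda|=N}J_\lambda[U]\,J_\lambda(z)/j_\lambda .
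\]
Take an integer $n\ge\max(N,1)$ and $0<a<1/n$. The usual formula for the integer moments of the chaos reads $S(-n;U^{(r)})=\langle\prod_pe^{-\beta U^{(r)}(\theta_p)}\rangle_n^{\rm D}$, with $z_p=e^{i\theta_p}$. By rotation invariance, $R_N=\langle|H_N|^2\rangle^{\rm D}_n$ at $s=-n$.

For fixed $b_k$ this Dyson average is real analytic in $a$ on the whole half-line $a<1/n$. For $a<0$, by (\ref{orth}), it equals $\sum_{|\lambda|=N}|J_\lambda[U]|^2\cN_\lambda(-an)/j_\lambda$, which is rational in $a$. The equality therefore extends to $0<a<1/n$. We now have two rational functions of $(a,u)$ that agree on a segment of each of the infinitely many lines $u=-na$. They must coincide. We have proved the following.

\medskip\noindent\emph{For $0<\beta\le1$, $s>-1/\beta^2$ and every continuous $U\in\cH$,}
\be\label{moments}
\langle Z_\beta^{-s}\rangle=\Gamma(1+\beta^2s)\sum_{N\ge0}R_N,\qquad
R_N=\sum_{|\lambda|=N}\frac{|J_\lambda[U]|^2}{j_\lambda}\,\cN_\lambda(\beta^2s),
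\ee
\emph{and the sum over $N$ converges absolutely. At rational $\beta^2$, where some $j_\lambda$ vanish, the poles cancel within each $R_N$, which is then given by continuity.}

\medskip
Since (\ref{moments}) is the generating function $\langle e^{\beta sf_\beta}\rangle$ on an interval around $s=0$, it determines the law of $f_\beta$. The combination of (\ref{Cauchy}) and (\ref{orth}) is the one used in the replica calculations \cite{CRS,CL}. For integer $n$ and positive $\alpha$ it gives the Gessel-type expansion of \cite{Gor}. What justifies the passage to non-integer moments here is (\ref{series}) together with (\ref{zeta}).

We shall need the limit $u\to\infty$. Let $\Pi_N$ be the coefficient of $r^{2N}$ in the exponential factor of (\ref{series}). For irrational $a$ we have $R_N\to\Pi_N$, because $\cN_\lambda\to1$ and (\ref{Cauchy}) applies. The denominators in $\cR$ are monic in $u$. So in each coefficient of $R_N-\Pi_N$ the numerator has lower degree in $u$ than the denominator, identically in $a$. Hence
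\be\label{large}
R_N=\Pi_N+O(1/u)\qquad\mbox{for every } 0<a\le1 .
\ee
If $U$ contains only the modes $\pm k$, then (\ref{series}) gives $R_k-\Pi_k=k^2|U_k|^2\langle|X_k|^2\rangle_s$. Therefore, for each fixed $k$,
\be\label{flat}
\langle|X_k|^2\rangle_s=O(1/u).
\ee

\subsection{The transition point and the distribution of the minimum}

Consider the background $U=-2\beta\sum_{i=1}^d\ln|1-y_ie^{i\theta}|$, which is (\ref{Upoly}) at $\beta=1$. Then $kU_k/\beta=\sum_iy_i^k$, so that $J_\lambda[U]=J_\lambda(y_1,\ldots,y_d)$, and only partitions with at most $d$ rows contribute. We regard $R_N=R_N(u)$ as a symmetric polynomial of degree $N$ in $y$, with the $\bar y_j$ as independent parameters.

Individual terms of (\ref{moments}) are singular at $a=1$. We avoid them by deriving a difference equation for $R_N$ as a whole. For $u>0$ introduce the normalised Sekiguchi operator
\be\label{Sek}
D_a(u)=\frac{1}{\prod_{j=1}^d[u+a(j-1)]}\;\frac{1}{\prod_{i<j}(y_i-y_j)}\;
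\det\Big[y_i^{d-j}\Big(y_i\frac{\partial}{\partial y_i}+u+a(j-1)\Big)\Big]_{i,j=1}^d .
\ee
Its properties are classical, see \cite{Sek} and \cite[Sections VI.3 and VI.10]{Mac}. It preserves the symmetric polynomials of each degree. It is triangular, for the dominance order, in the basis of monomial symmetric polynomials, and its diagonal entries are
\[
\epsilon_\lambda(u)=\prod_{i=1}^d\frac{u+\lambda_i+a(i-1)}{u+a(i-1)} .
\]
For irrational $a$ one has $D_a(u)J_\lambda=\epsilon_\lambda(u)J_\lambda$. The operators with different $u$ therefore commute, and by continuity they do so for all $a$. It is clear from (\ref{Sek}) that $D_a(u)\to1$ as $u\to\infty$.

The products over each row of $\lambda$ in (\ref{orth}) telescope, giving
\[
\frac{\cN_\lambda(u+1)}{\cN_\lambda(u)}=\prod_{i=1}^d\frac{u+\lambda_i+a(i-1)}{u+a(i-1)}\cdot\frac{u+1+ai}{u+\lambda_i+1+ai}
=\frac{\epsilon_\lambda(u)}{\epsilon_\lambda(u+1+a)} .
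\]
For irrational $a$ it follows that
\be\label{diff}
D_a(u+1+a)\,R_N(u+1)=D_a(u)\,R_N(u).
\ee
Both sides are continuous in $a$, so (\ref{diff}) holds at $a=1$, where $u=s$. At this value the shift $1+a$ is an integer. Applying $D_1(s+1)$ to (\ref{diff}) shows that
\[
D_1(s)D_1(s+1)R_N(s)
\]
is unchanged by $s\to s+1$. A periodic rational function is constant, and by (\ref{large}) the constant is $\Pi_N$. Thus
\be\label{key}
D_1(s)D_1(s+1)R_N(s)=\Pi_N,\qquad \sum_N\Pi_Nr^{2N}=\prod_{i,j=1}^d(1-r^2y_i\bar y_j).
\ee

The last product is a polynomial, so $\Pi_N=0$ for $N>d^2$. For $s>0$ the operator $D_1(s)$ is invertible, being triangular with positive diagonal. Hence $R_N=0$ for $N>d^2$, and the series (\ref{moments}) terminates. Summing (\ref{key}) over $N$ gives the expression for $S$ in (\ref{central}).

The inversion takes place in the invariant space spanned by the monomial symmetric polynomials with $\lambda_1\le d$. There $\lambda_i+i\le2d$, so the poles of $S$ are integers between $-2d$ and $0$. The points $0$ and $-1$ are excluded because the coefficients lie in $\cR$. Therefore
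\be\label{partial}
S(s)=\Lambda+\sum_{k=2}^{2d}\sum_{l\ge1}\frac{c_{kl}}{(s+k)^l},\qquad \Lambda=\prod_{i,j=1}^d(1-y_i\bar y_j),
\ee
with finitely many non-zero $c_{kl}$, each a polynomial in $y$ and $\bar y$.

For $s>0$ we have $\int e^{sx}P_m(x)dx=\langle e^{sV_m}\rangle/s$, and the translation $x\to x+t$ multiplies this transform by $e^{-st}$. With (\ref{eta}) and the uniqueness of the Laplace transform we reach the following conclusion.

\medskip\noindent\emph{For the background (\ref{Upoly}), $1\le\beta\le\infty$ and $s>-1$,}
\be\label{lowT}
\langle e^{sf_\beta}\rangle=\frac{\Gamma^2(1+s)}{\Gamma(1+s/\beta)}\,S(s),
\ee
\emph{where $S$ is the rational function (\ref{central}), (\ref{partial}). The distribution of the minimum is}
\be\label{Pm}
P_m(x)=\Lambda P_0(x)+\int_0^\infty q(t)P_0(x+t)\,dt,\qquad q(t)=\sum_{k,l}c_{kl}\frac{t^{l-1}e^{-kt}}{(l-1)!}.
\ee

\medskip
In view of (\ref{freeze}), this evaluates the Laplace functional $\langle\exp\{-\int g\,d\cM_1\}\rangle$ of the critical chaos for every strictly positive trigonometric polynomial $g$.

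For $d=1$ we find
\[
S(s)=1-\frac{s}{s+2}|y_1|^2,\qquad q(t)=2|y_1|^2e^{-2t}.
\]
This case is known: it is the critical limit of the hypergeometric observable computed in \cite{Remy}.

For $d=2$ put $e_1=y_1+y_2$ and $e_2=y_1y_2$. The operator $s(s+1)D_1(s)$ multiplies $e_1$, $e_2$, $e_1e_2$, $e_2^2$ by $(s+1)^2$, $(s+1)(s+2)$, $(s+2)^2$, $(s+2)(s+3)$ respectively. It sends $p_2$ to $(s+1)(s+2)p_2+2e_2$. Hence
\begin{align}
S(s)={}&1-\frac{s\,|e_1|^2}{s+2}+\frac{2s(s+1)\big[\mathrm{Re}(e_1^2\bar e_2)-|e_2|^2\big]}{(s+2)(s+3)}-\frac{4s\,|e_2|^2}{(s+2)(s+3)^2}\nonumber\\
&-\frac{s(s+1)^2|e_1e_2|^2}{(s+2)(s+3)^2}+\frac{s(s+1)^2|e_2|^4}{(s+3)^2(s+4)} .\label{d2}
\end{align}
This formula can be checked in two ways. First, $S(-1)=1+|e_1|^2+|e_2|^2=\int e^{-U}d\theta/2\pi$, which is the amplitude of the left tail $1-P_m(x)\propto|x|e^x$ required by \cite{Wong}. Second, for $y_1,y_2\to1$ it collapses to $72/[(s+2)(s+3)^2(s+4)]$. This is the continued Morris integral for the weight $|1-e^{i\theta}|^4$, cf.\ \cite{RZ}.

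\subsection{General covariance and the right tail}

Let now $V$ be a Gaussian field on the circle with a continuous mean $U$, $\|U\|<\infty$, and with covariance $C=C_0+B$, where $B(\theta,\theta')$ is smooth. For $\beta<1$ we define $Z_\beta$ as the total mass of (\ref{chaos}) with $V$ in place of $X$. We put $Z_1=\lim_{\beta\uparrow1}Z_\beta$; this limit is shown below to exist.

Define an operator $\cK$ on $\cH$ by requiring that $(V,h)$ and $(V,h')$ have covariance $(h,(1+\cK)h')$. It is of trace class because $B$ is smooth. We make two assumptions.
\begin{itemize}
\item[(i)] The operator $1+\cK$ is invertible.
\item[(ii)] There is a smooth $\varrho>0$ with $\int\varrho\,d\theta/2\pi=1$ such that $\int C(\theta,\theta')\varrho(\theta')\,d\theta'/2\pi$ equals a constant $\sigma^2$.
\end{itemize}
Assumption (ii) says that the equilibrium measure of the kernel $C$ has a positive density. It holds with $\varrho=1$ for every stationary covariance. Set $Q=\beta+1/\beta$ for $\beta\le1$ and $Q=2$ for $\beta\ge1$, and define
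\be\label{Lambda}
w=U+Q\ln\varrho,\qquad c=\int w\varrho\,\frac{d\theta}{2\pi},\qquad
\Lambda=\frac{\exp\{-\frac12(w,(1+\cK)^{-1}w)\}}{\sqrt{\det(1+\cK)}} .
\ee
In $\Lambda$ the constant part of $w$ is discarded. We shall prove the following.

\medskip\noindent\emph{Under assumptions (i) and (ii), for every $0<\beta\le\infty$,}
\be\label{tail}
\Prob(f_\beta>x)\sim\Lambda\;\Prob(f^0_\beta+c+\sigma\chi>x),\qquad x\to+\infty,
\ee
\emph{where $f_\beta^0$ is the free energy of the FB model and $\chi$ is an independent standard Gaussian variable.}

\medskip
The idea is that a high free energy forces every fixed Fourier mode of $X$ towards zero. A similar flattening was found on a tree in \cite{HZ}. A change in the law of the field then multiplies the tail by the density of the new law evaluated at $X=0$.

\medskip\noindent\emph{The conditioned field.} Let $\beta\le1$, and let $\langle\cdot\rangle_{>t}$ be the average over $X$ conditioned on $T>t$. Suppose that $G(X)\ge0$ is integrable and, for each $n$, convex in $X_1,\ldots,X_n$ when the other modes are fixed. We show in the Appendix that
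\be\label{convex}
\langle G\rangle_{>t}\le\langle G\rangle .
\ee
The indicator of $T>t$ is at most $(T/t)^t$. Using (\ref{flat}) with $u=t$ and Stirling's formula, we get
\[
\langle|X_k|^2\rangle_{>t}\le e^tt^{-t}\Gamma(1+t)\,\langle|X_k|^2\rangle_{t/a}=O(t^{-1/2}).
\]
By (\ref{convex}) we also have $\langle(X,h)^2\rangle_{>t}\le\|h\|^2$. Since trigonometric polynomials are dense in $\cH$,
\be\label{flat2}
\lim_{t\to\infty}\langle(X,h)^2\rangle_{>t}=0\qquad\mbox{for all }h\in\cH .
\ee

\medskip\noindent\emph{Fields with zero spatial average.} Suppose first that $\int V\,d\theta=0$ almost surely, so that $\varrho=1$, $\sigma=c=0$ and $w=U$. Let $\varphi_i$ be an orthonormal eigenbasis of $\cK$, with eigenvalues $\kappa_i>-1$. Put $\xi_i=(X,\varphi_i)$ and $\omega_i=(U,\varphi_i)$. Comparing the two product measures, the law of $V$ has the density
\be\label{RN}
F=\prod_i\frac{1}{\sqrt{1+\kappa_i}}\exp\Big\{\frac{\xi_i^2}{2}-\frac{(\xi_i-\omega_i)^2}{2(1+\kappa_i)}\Big\}
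=\Lambda\exp\sum_i\frac{\omega_i\xi_i+\frac12\kappa_i\xi_i^2}{1+\kappa_i}
\ee
with respect to the law of $X$. All sums converge, since $\sum|\kappa_i|$ and $\sum\omega_i^2$ are finite. By (\ref{FBf}),
\be\label{ratio}
\Prob(Z_\beta<t^{-a})=e^{-t}\,\langle F\rangle_{>t}.
\ee

The linear part of the last exponent in (\ref{RN}) is $(X,(1+\cK)^{-1}U)$. By (\ref{flat2}) it tends to zero in conditional mean square. The quadratic part tends to zero in conditional $L^1$ norm, by (\ref{flat2}), the bound $\langle\xi_i^2\rangle_{>t}\le1$ and dominated convergence in $i$. Thus $F\to\Lambda$ in conditional probability.

It remains to check uniform integrability. Put $\kappa_i^+=\max(\kappa_i,0)$ and choose $p>1$ with $p\,\sup_i\kappa_i^+/(1+\kappa_i)<1$. Then
\[
(F/\Lambda)^p\le G\equiv\exp\Big\{p\sum_i\frac{\omega_i\xi_i+\frac12\kappa_i^+\xi_i^2}{1+\kappa_i}\Big\},
\]
and $G$ is convex and integrable. By (\ref{convex}), $\langle F^p\rangle_{>t}$ is bounded in $t$. Hence $\langle F\rangle_{>t}\to\Lambda$, and (\ref{ratio}) gives (\ref{tail}) in this case.

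\medskip\noindent\emph{Reduction of the general case.} By (ii), the variable $\sigma\chi=\int(V-U)\varrho\,d\theta/2\pi$ has variance $\sigma^2$ and is independent of $V-\sigma\chi$, whose covariance is $C-\sigma^2$. Let $\theta=\psi(\tau)$ be the diffeomorphism of the circle inverse to $\tau=\int_0^\theta\varrho$, so that $\psi'=1/(\varrho\circ\psi)$. The centred field
\[
Y=(V-U-\sigma\chi)\circ\psi
\]
has zero spatial average. Its covariance is $C_0+\tilde B$, with the smooth kernel
\be\label{Bt}
\tilde B(\tau,\tau')=B(\psi(\tau),\psi(\tau'))-\sigma^2-2\ln\frac{|e^{i\psi(\tau)}-e^{i\psi(\tau')}|}{|e^{i\tau}-e^{i\tau'}|}.
\ee
Let $\tilde\cK$ be the corresponding operator, and put $\tilde w=w\circ\psi-c\in\cH$. We check in the Appendix that $1+\tilde\cK$ is invertible, and that $(\tilde\cK,\tilde w)$ gives the same $\Lambda$ as $(\cK,w)$.

For $\beta<1$,
\[
Z_\beta=\Gamma(1-a)\int e^{-\beta U(\theta)+\frac a2B(\theta,\theta)}:\!e^{-\beta(V-U)(\theta)}\!:\frac{d\theta}{2\pi},
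\]
where the colons denote the chaos normalised to unit mean. This object does not depend on the regularisation \cite{GMC}, so we may substitute $\theta=\psi(\tau)$. On the diagonal, (\ref{Bt}) gives $B-\sigma^2=\tilde B+2\ln\psi'$. Together with the Jacobian this produces the factor $(\psi')^{1+a}=e^{-\beta Q\ln\varrho\circ\psi}$. Hence
\be\label{reduce}
f_\beta[V]=\sigma\chi+c+f_\beta[Y+\tilde w].
\ee
The law of $Y$ has a density with respect to that of $X$, by (\ref{RN}). Also $c$ and $\tilde w$ depend continuously on $\beta$, the latter in the uniform norm. So the limit $\beta\uparrow1$ exists and (\ref{reduce}) holds at $\beta=1$.

The previous step applies to $Y+\tilde w$. It remains to add the independent variable $\sigma\chi$ and, when $\beta>1$, the variable $\eta_\beta$ of (\ref{eta}). Neither changes the limiting ratio of the tails, as shown in the Appendix. This completes the proof of (\ref{tail}).

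\medskip
When $\sigma=0$, the case $\beta=\infty$ of (\ref{tail}) is (\ref{central2}). For $\beta\le1$ we obtain the sharp small-mass asymptotics
\be\label{small}
\Prob(Z_\beta<\varepsilon)\sim\Lambda\exp\big\{-e^{-c/\beta}\varepsilon^{-1/\beta^2}\big\},\qquad\varepsilon\to0 .
\ee
For a stationary covariance with mode variances $v_k>0$, $k\ge1$, the constant is
\[
\Lambda=\prod_{k\ge1}\frac{e^{-|U_k|^2/v_k}}{kv_k}.
\]
For $v_k=1/k$ it is $e^{-\|U\|^2/2}$, in agreement with (\ref{partial}). This is the reciprocal of the constant in the strong Szeg\H{o} theorem for the symbol $e^{-U}$.

In the case $B=0$, $U\in\cH$, we also have bounds valid for all $x$. Here $F=e^{-\|U\|^2/2}e^{(X,U)}$ is convex, and $\langle(X,U)\rangle_{>t}=0$ by rotation invariance. Jensen's inequality and (\ref{convex}) give $e^{-\|U\|^2/2}\le\langle F\rangle_{>t}\le1$. Averaging (\ref{ratio}) at $\beta=1$ over $\eta_\infty$, we find
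\be\label{bounds}
e^{-\|U\|^2/2}P_0(x)\le P_m(x)\le P_0(x).
\ee
The lower bound is attained as $x\to+\infty$. Since $P_0(x+x_0)/P_0(x)$ can only tend to $0$, $1$ or $\infty$, no non-zero background of this kind produces a translate of the FB law.

\subsection{Conclusion, Discussion and Open Problems}

The FB law is the first member of a family (\ref{Pm}) of exact extreme value distributions, indexed by positive trigonometric polynomials. Up to additive constants, the corresponding backgrounds approximate any continuous one uniformly. The series (\ref{moments}) treats all continuous backgrounds of finite norm directly. The full FB law is not universal. Its right tail is universal in the sense of (\ref{tail}), down to a constant factor. That factor depends on temperature only through $\beta+1/\beta$, and it freezes at the transition.

Two limitations should be kept in mind. We have computed the limiting laws (\ref{freeze}), but have not proved a new convergence theorem for a lattice model. Also, assumption (ii) excludes covariances whose equilibrium density vanishes somewhere. We expect the edges of the support to modify the prefactor in that case, and the solution on an interval \cite{FLR,RZ} would be the natural starting point.

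Finally, for $d=1$ the kernel $q$ in (\ref{Pm}) is non-negative. If this holds for all $d$, then the minimum in the background (\ref{Upoly}) has the law of the FB minimum lowered by an independent non-negative variable, which vanishes with probability $\Lambda$. We do not know whether it does.

\subsection*{Appendix}

\emph{The bound (\ref{convex}).} We use the following case of Harg\'e's inequality \cite{Harge}. Let a centred Gaussian vector in finite dimension be conditioned on a convex set of positive probability, and suppose that its conditional mean is zero. Then the conditional average of an integrable convex function does not exceed its unconditioned average.

By (\ref{chaos}), the definition of $\cM_1$ and a diagonal argument, there are $\beta_n\to\beta$, $r_n\to1$ and constants $\gamma_n>0$ such that
\[
Z^{(n)}=\gamma_n\int\exp\Big\{-\beta_n\sum_{|k|\le n}r_n^{|k|}X_ke^{ik\theta}\Big\}d\theta\;\longrightarrow\;Z_\beta^0
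\]
in probability. The set $A_n=\{Z^{(n)}<t^{-a}\}$ is convex in $X_1,\ldots,X_n$. It is invariant under the rotations $X_k\to e^{ik\omega}X_k$, so the conditional mean of each mode is zero.

Let $G_n$ be the average of $G$ over the modes $k>n$. It is convex and integrable, and Harg\'e's inequality gives
\[
\langle G\,1_{A_n}\rangle=\langle G_n1_{A_n}\rangle\le\Prob(A_n)\,\langle G\rangle .
\]
Since $T$ has a continuous law, $1_{A_n}\to1_{T>t}$ in probability. Letting $n\to\infty$ gives (\ref{convex}).

\medskip\noindent\emph{Invariance of $\Lambda$.} Let $Lh$ be $h\circ\psi$ with its constant part removed. Then $L$ is bounded and invertible on $\cH$, and
\[
\tilde w=Lw,\qquad 1+\tilde\cK=L(1+\cK)L^* .
\]
So $1+\tilde\cK$ is invertible, and the quadratic form in (\ref{Lambda}) is unchanged. Formula (\ref{Bt}) with $B=0$ shows that $LL^*-1$ is of trace class, and hence so is $L^*L-1$. It follows that $\det(1+\tilde\cK)=\det(1+\cK)\det(L^*L)$.

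A change of variable preserves the form $\int h\,dh'$, as used in \cite{NS}. This form equals $2\pi(h,Ih')$, where $(Ih)_k=i\,\mathrm{sgn}(k)h_k$ and $I^2=-1$. Thus $L^*IL=I$, which gives $(L^*L)^{-1}=I^{-1}(L^*L)I$. The positive number $\det(L^*L)$ therefore equals its own inverse, and so equals one.

\medskip\noindent\emph{Adding an independent variable.} Suppose that $\Prob(f>x)\sim\Lambda\,\Prob(f'>x)$, with $f'$ unbounded above. Let $\eta$ be independent of $f$ and $f'$, with
\be\label{fast}
\Prob(\eta>x+1)/\Prob(\eta>x)\to0,\qquad x\to\infty .
\ee
We claim that $\Prob(f+\eta>x)\sim\Lambda\,\Prob(f'+\eta>x)$.

Given $\delta>0$, choose $x_0$ beyond which the ratio of the tails of $f$ and $f'$ is within $\delta$ of $\Lambda$. Conditioning on $\eta$, the contributions of the event $\eta\le x-x_0$ to the two probabilities have a ratio within $\delta$ of $\Lambda$. The complementary event contributes at most $\Prob(\eta>x-x_0)$. By (\ref{fast}) this is negligible compared with
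\[
\Prob(\eta>x-x_0-1)\,\Prob(f'>x_0+1)\le\Prob(f'+\eta>x).
\]
This proves the claim.

Condition (\ref{fast}) holds for $\sigma\chi$ with $\sigma>0$, and for $\eta_\infty$, whose tail is $\exp\{-e^x\}$. For $1<\beta<\infty$, the behaviour of a positive stable law near zero \cite[Theorem 4.12.9]{BGT} gives $-\ln\Prob(\eta_\beta>x)\sim\mathrm{const}\cdot e^{\beta x/(\beta-1)}$, so (\ref{fast}) holds there too.

\end{document}
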